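\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathtools,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\gr}{\mathfrak{f}}
\newcommand{\HH}{\mathscr H}
\newcommand{\leb}{\mathscr L}
\newcommand{\si}{$\sigma$\nobreakdash-}
\DeclareMathOperator{\hdim}{\dim_{\mathsf{H}}}
\DeclareMathOperator{\pdim}{\dim_{\mathsf{P}}}
\DeclareMathOperator{\adim}{\dim_{\mathsf{A}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
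\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}

\title{Covering properties of monotone graphs and quasiplane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph of a continuous function on an interval is \emph{monotone} exactly when
it is of bounded turning. Such a graph is known to have \si finite length.
We show that its Assouad dimension is $1$, with the optimal covering
estimate $r^{-1}\log(1/r)$. The statement about dimension is a special case of a
theorem that needs no monotonicity: the Assouad dimension of the graph of a
continuous real function of $n$ variables is lowered by no quasisymmetric map.
For graphs that are quasiplanes of dimension $n\geq2$ the optimal covering estimate
is $r^{-n}\exp(C\sqrt{\log(1/r)})$, and their $n$-dimensional measure need not be
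\si finite.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If the points of a metric space can be linearly ordered so that $x<y<z$ implies
$d(x,y)\leq c\,d(x,z)$, the space is said to be \emph{$c$-monotone}, or just
\emph{monotone} when the constant is immaterial.

Hru\v s\'ak, M\'atrai, Nekvinda, Vlas\'ak and Zindulka~\cite{HMNVZ} proved that
a monotone graph of a continuous function on an interval has \si finite length,
and hence Hausdorff dimension $1$. Our aim is to determine how large such a graph
can be, and to find what becomes of this theorem for functions of several
variables and for graphs that are not monotone.

\subsection*{Monotone graphs}
Besides the theorem just quoted, it is shown in~\cite{HMNVZ} that a continuous
function with a monotone graph has a derivative, possibly infinite, on a perfect
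subset of every interval. If the graph is $1$-monotone, the function has bounded
variation on compact intervals, whereas for each $c>1$ there is an example with a
$c$-monotone graph that is differentiable almost nowhere. Nekvinda, Pokorn\'y and
Vlas\'ak~\cite{NPV} went on to prove that bounded $1$-monotone sets in $\Rset^d$
have finite length, and found a differentiable function of unbounded variation
with a monotone graph.

A set of \si finite length may have box, packing and Assouad dimension greater
than $1$, so the theorem of~\cite{HMNVZ} gives no bound on covering numbers. The
closest quantitative results that we know are due to Kovalev and
Onninen~\cite{KO1,KO2}. They concern a special class of monotone graphs, the images
of a line under reduced quasiconformal maps of the plane. For these, variation sums
with $N$ terms grow at most like $\log N$, and this rate is attained.

\subsection*{Quasisymmetric images of graphs}
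By a theorem of Tukia and V\"ais\"al\"a~\cite{TV}, the graph of a continuous
function on a compact interval is monotone if and only if it is a quasisymmetric
image of $[0,1]$. The theorem of~\cite{HMNVZ} thus says that a graph which a
quasisymmetric map can straighten had dimension $1$ to begin with.

This suggests two problems. The first is whether a quasisymmetric map can ever
lower the dimension of a graph. For Hausdorff dimension, Binder, Hakobyan and
Li~\cite{BHL} showed that almost surely it cannot for the Brownian graph, but
Romney~\cite{Rom} constructed a graph of dimension $2$ with a quasisymmetric image
of dimension $1$. For Assouad dimension the answer is known for products with an
interval and for certain self-affine carpets, see~\cite{MT,Mac}. We have found no
result of this kind for arbitrary graphs.

The second problem is whether the theorem of~\cite{HMNVZ} holds for functions of
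$n$ variables whose graph is a \emph{quasiplane}, i.e.~the image of a hyperplane
under a quasiconformal homeomorphism of $\Rset^{n+1}$. Both problems are settled
below, the first one for Assouad dimension.

\subsection*{Results}
In Section~\ref{sec:one} we prove that the part of a $c$-monotone graph lying in a
square of side $R$ is covered by
$$
  \frac Rr\Bigl(4+6c\Bigl\lceil\log_2\frac Rr\Bigr\rceil\Bigr)
$$
squares of side $r$ (Corollary~\ref{cor:one}). So the Assouad dimension of the
graph is $1$, and so are its packing and box dimensions.

Section~\ref{sec:ex} shows that the logarithm is needed for every $c>1$. The same
construction gives a negative answer to the question of~\cite{HMNVZ} about the
Luzin condition, and shows that the differentiability theorem of~\cite{HMNVZ} is
optimal.

In Section~\ref{sec:all} monotonicity is dropped. If $\gr$ is the graph of
\emph{any} continuous real function on a convex set in $\Rset^n$ with nonempty
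interior, then
$$
  \adim\varphi(\gr)\geq\adim\gr
  \quad\text{for every quasisymmetric embedding $\varphi$ of $\gr$}
$$
(Theorem~\ref{thm:min}). In particular, a quasiplane graph has Assouad
dimension $n$. More precisely, its part in a unit cube is covered by
$r^{-n}\exp(C\sqrt{\log(1/r)})$ cubes of side $r\leq\frac12$.

In view of the case $n=1$ one might expect that this factor can be reduced to a
logarithm and that the measure $\HH^n$ of the graph is \si finite.
Section~\ref{sec:qp} disproves both for every $n\geq2$. The factor
$\exp(C\sqrt{\log(1/r)})$ is of the right order even for Hausdorff measures, and
we obtain an exact description of the gauges that annihilate all quasiplane graphs
(Theorem~\ref{thm:qp} and Corollary~\ref{cor:gauge}).

Section~\ref{sec:Q} discusses the hypotheses and states what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
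\section{Graphs, dimensions and quasisymmetric maps}\label{sec:pre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of~\cite{HMNVZ}, and quote that paper with the numbering of
its arXiv version. Thus $\gr$ is the graph of $f$, $\gr|E$ is its part over $E$,
$\psi(x)=(x,f(x))$, and $I$ is a non-degenerate interval. We write $\leb$ for
Lebesgue measure and $\abs J$ for the length of an interval $J$. A \emph{gauge} is
a continuous nondecreasing function $h$ on some $[0,\delta)$ that vanishes at $0$
only, and $\HH^h$ is the corresponding Hausdorff measure.

Let $f:I\to\Rset$ be continuous. By~\cite[Lemma 2.1]{HMNVZ}, $\gr$ is $c$-monotone
if and only if one of the inequalities
\begin{equation}\label{eq:mon}
  \abs{\psi(x)-\psi(y)}\leq c\abs{\psi(x)-\psi(z)},\qquad
  \abs{\psi(z)-\psi(y)}\leq c\abs{\psi(x)-\psi(z)}
\end{equation}
holds for all $x<y<z$. If both do, $\gr$ is \emph{symmetrically $c$-monotone}.
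A point $y$ belongs to $\mc M(f)$ if there are $c$ and $\eps>0$ such that the first
inequality holds whenever $x,z\in I$ and $y-\eps<x<y<z<y+\eps$. The set of points
where $f$ has a finite or infinite derivative is $\mc D(f)$.

Balls are closed. A \emph{cube} of side $r$ in $\Rset^d$ (a \emph{square} if $d=2$)
is a translate of $[0,r)^d$. For $X\subs\Rset^d$ and $0<r\leq R$ let $N(X;R,r)$ be
the least $N$ such that, for every cube $S$ of side $R$, the set $X\cap S$ can be
covered by $N$ cubes of side $r$.

The \emph{Assouad dimension} $\adim Y$ of a metric space is the infimum of those
$s$ for which there is $C$ such that every $r$-separated subset of $Y$ of diameter
at most $R$, where $R\geq r$, has at most $C(R/r)^s$ points. For $X\subs\Rset^d$ one
may instead require $N(X;R,r)\leq C(R/r)^s$. Assouad dimension dominates Hausdorff
dimension $\hdim$, packing dimension $\pdim$ and, for bounded sets, upper box
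dimension; see~\cite{Fra}.

\begin{defn}
Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $\varphi:X\to Y$ of
metric spaces is \emph{$\eta$-quasisymmetric} if for all $x,y,z\in X$ and $t>0$
$$
  d(x,y)\leq t\,d(x,z)\quad\text{implies}\quad
  d(\varphi(x),\varphi(y))\leq\eta(t)\,d(\varphi(x),\varphi(z)).
$$
\end{defn}

A diffeomorphism $\Phi$ of $\Rset^d$, $d\geq2$, is \emph{$K$-quasiconformal} if
$\norm{D\Phi}^d\leq K\det D\Phi$ everywhere. We need two standard facts about
quasiconformal maps, see~\cite{Hei,Vai}. First, a quasiconformal homeomorphism of
$\Rset^d$ is quasisymmetric, and so is its inverse. Second, a sequence of
$K$-quasiconformal homeomorphisms of $\Rset^d$ that equal the identity outside a
fixed ball has a subsequence converging uniformly to a quasiconformal
homeomorphism.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Covering a monotone graph}\label{sec:one}
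%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use a variant of condition $\mathsf P_c$ of~\cite{HMNVZ} which makes sense on
any set and passes to subsets. Write $\langle a,b\rangle$ for the closed interval
with endpoints $a$ and $b$, in either order.

\begin{defn}
A function $f:E\to\Rset$, where $E\subs\Rset$, satisfies condition $\mathsf Q_c$ if
$$
  \dist\bigl(f(y),\langle f(x),f(z)\rangle\bigr)\leq c(z-x)
  \quad\text{for all $x\leq y\leq z$ in $E$}.
$$
\end{defn}

\begin{lem}\label{lem:Q}
Let $f:I\to\Rset$ be continuous.
\begin{enum}
\item If $\gr$ is $c$-monotone, then $f$ satisfies $\mathsf Q_c$.
\item If $f$ satisfies $\mathsf Q_c$, then $\gr$ is symmetrically $(1+c)$-monotone.
\item $\mc M(f)$ is a countable union of sets on each of which $f$ satisfies
$\mathsf Q_c$ for some $c$.
\end{enum}
\end{lem}
\begin{proof}
Let $x<y<z$ and let $v$ be the point of $\langle f(x),f(z)\rangle$ nearest to $f(y)$.

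(i) Suppose $v\neq f(y)$. There are $x'\in[x,y)$ and $z'\in(y,z]$ with
$f(x')=f(z')=v$. Either inequality in~\eqref{eq:mon}, applied to $x'<y<z'$, gives
$\abs{f(y)-v}\leq c(z'-x')\leq c(z-x)$.

(ii) The point $(y,v)$ lies in the rectangle with opposite corners $\psi(x)$ and
$\psi(z)$, and its distance from $\psi(y)$ is at most $c(z-x)$.

(iii) Let $E_m$ be the set of points for which the definition of $\mc M(f)$ holds
with $c=m$ and $\eps=1/m$. By the argument for (i), $f$ satisfies $\mathsf Q_m$ on
every subset of $E_m$ of diameter less than $1/m$.
\end{proof}

The following proof is a halving argument of the kind that Kovalev and
Onninen~\cite{KO2} use for generalized Zygmund functions.

\begin{thm}\label{thm:one}
Let $E$ be a subset of $J_0=[a,a+R)$ and let $f:E\to\Rset$ satisfy $\mathsf Q_c$.
If $0<r\leq R$, then $\gr$ can be covered by at most
$$
  \frac2r\Bigl(\osc f+R+3cR\Bigl\lceil\log_2\frac Rr\Bigr\rceil\Bigr)
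$$
squares of side $r$.
\end{thm}
\begin{proof}
Let $\omega(J)$ be the oscillation of $f$ on $J\cap E$, or $0$ if this set is empty.
We claim that if $J'$ and $J''$ are the left and right halves of $J$, then
\begin{equation}\label{eq:half}
  \omega(J')+\omega(J'')\leq\omega(J)+3c\abs J.
\end{equation}
This is trivial if one of the halves misses $E$. Otherwise take $x_1\leq x_2$ in
$J'\cap E$ and $x_3\leq x_4$ in $J''\cap E$. Condition $\mathsf Q_c$ for the triples
$x_1,x_2,x_4$ and $x_2,x_3,x_4$ gives
\begin{align*}
  \abs{f(x_1)-f(x_2)}+\abs{f(x_2)-f(x_4)}&\leq\abs{f(x_1)-f(x_4)}+2c\abs J,\\
  \abs{f(x_3)-f(x_4)}&\leq\abs{f(x_2)-f(x_4)}+c\abs J.
\end{align*}
Adding these and taking suprema proves~\eqref{eq:half}.

Let $k=\lceil\log_2(R/r)\rceil$ and split $J_0$ into $2^k$ half-open intervals $J$
of length $\rho=2^{-k}R\in(r/2,r]$. Iterating~\eqref{eq:half} we get
$\sum_J\omega(J)\leq\osc f+3ckR$. The graph over $J$ is covered by at most
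$\omega(J)/\rho+1$ squares of side $\rho$. Sum over $J$.
\end{proof}

Given a square $S$ of side $R$, apply the theorem to the restriction of $f$ to
$\psi^{-1}(S)$, whose oscillation is at most $R$. Together with Lemma~\ref{lem:Q}
this yields the following complement to~\cite[Theorem 3.5 and Corollary 3.6]{HMNVZ}.

\begin{coro}\label{cor:one}
Let $f:I\to\Rset$ be continuous.
\begin{enum}
\item If $\gr$ is $c$-monotone, then
$N(\gr;R,r)\leq\frac Rr\bigl(4+6c\lceil\log_2\frac Rr\rceil\bigr)$
for all $0<r\leq R$. In particular, $\adim\gr=1$.
\item In general, $\gr|\mc M(f)$ is a countable union of sets of Assouad dimension
at most $1$. In particular, $\pdim\gr|\mc M(f)\leq1$.
\end{enum}
\end{coro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two extremal functions with monotone graphs}\label{sec:ex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

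For $c=1$ and compact $I$ the graph has finite length~\cite[Theorem 6.5]{HMNVZ},
so $O(1/r)$ squares cover it. For every other $c$ the logarithm is present.

\begin{thm}\label{thm:log}
For every $c>1$ and $\eps>0$ there is a continuous $f:[0,1]\to\Rset$ with a
symmetrically $c$-monotone graph such that
\begin{enum}
\item for $0<r\leq1$, every cover of $\gr$ by squares of side $r$ has at least
$\frac{c-1}{8r}\bigl(\log_3\frac1r-2\bigr)$ members,
\item $f$ maps null sets to null sets, and yet $\leb(\mc D(f))<\eps$.
\end{enum}
\end{thm}

By (i), for $c\geq2$ the leading term in Theorem~\ref{thm:one} is optimal up to an
absolute factor. Part (ii) answers the question in~\cite[Section 8]{HMNVZ} of whether
the Luzin condition and a monotone graph imply differentiability almost everywhere.

According to~\cite[Theorem 4.5]{HMNVZ}, $\mc D(f)$ contains a perfect subset of every
interval. The next theorem shows that these perfect sets can be as thin as we please.
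For instance, $\mc D(f)$ can have packing dimension $0$, or be null for any
prescribed gauge.

\begin{thm}\label{thm:thin}
For every $c>1$ and every nonempty perfect set $P\subs\Rset$ there is a continuous
$f:[0,1]\to\Rset$ with a symmetrically $c$-monotone graph such that $\mc D(f)$ is
covered by countably many similar copies of $P$.
\end{thm}

\subsection*{Construction of the functions}
As in~\cite[Section 5]{HMNVZ}, we repeatedly put bumps on flat pieces.
A \emph{profile} is a continuous function $\beta:[0,1]\to[0,1]$ that equals $0$ on
$[0,\frac14]\cup[\frac34,1]$, equals $1$ on $[\frac38,\frac58]$, and is monotone on
each of the two remaining intervals. Its \emph{flats} are the maximal non-degenerate
intervals on which it is constant. They are closed, disjoint and of length at
most $\frac12$.

Let $t=(c-1)/8$ and fix profiles $\beta_0,\beta_1,\dots$\,. Put $\mc F_0=\{[0,1]\}$.
For $J=[a,b]\in\mc F_k$ let
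$$
  g_J(x)=t\abs J\,\beta_k\Bigl(\frac{x-a}{\abs J}\Bigr)\quad\text{for $x\in J$},
  \qquad g_J(x)=0\quad\text{otherwise}.
$$
The \emph{children} of $J$ are the images of the flats of $\beta_k$ under
$s\mapsto a+s\abs J$, and $\mc F_{k+1}$ consists of the children of all $J\in\mc F_k$.
Put $\mc F=\bigcup_k\mc F_k$ and
$$
  f=\sum_{J\in\mc F}g_J,\qquad Z=\bigcap_k\bigcup\mc F_k.
$$
The members of $\mc F$ containing a given point form a chain in which each length
is at most half of the preceding one. So the series converges uniformly and $f$ is
continuous.

\begin{lem}\label{lem:bump}
\begin{enum}
\item If $J=[a,b]\in\mc F$, then $f(a)=f(b)$ and
$t\abs J\leq\osc(f,J)\leq2t\abs J$.
\item $\gr$ is symmetrically $c$-monotone.
\item $Z\cap\mc D(f)=\emptyset$.
\end{enum}
\end{lem}
\begin{proof}
(i) The bumps of the ancestors of $J$ are constant on $J$. The bumps of $J$ and of
its descendants vanish at $a$ and $b$. Their sum lies between $g_J$ and $2t\abs J$.

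(ii) Let $x<z$ and $w=z-x$. Let $f_1$ be the sum of those $g_J$ with $\abs J>4w$.
Then $0\leq f-f_1\leq8tw$. Suppose that $\abs J>4w$ and $g_J$ is not constant on
$[x,z]$. Then $[x,z]$ meets the middle half of $J$, so it is contained in $J$, and it
is contained in no child of $J$. Hence there is at most one such $J$. Its bump is
monotone on $[x,z]$, because $w<\abs J/4$. Thus $f_1$ is monotone on $[x,z]$.
It follows that $f$ satisfies $\mathsf Q_{8t}$, and Lemma~\ref{lem:Q}(ii) applies.

(iii) Let $x\in[a_k,b_k]\in\mc F_k$ for all $k$. If $f'(x)$ exists, finite or not,
then it is the limit of $(f(b_k)-f(a_k))/(b_k-a_k)$, which is $0$ by (i). But then
$\osc(f,[a_k,b_k])=o(b_k-a_k)$, contrary to (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Choose $\eps_k\in(0,\frac14)$ with $m=\prod_k(1-\eps_k)>\max(\frac12,1-\eps)$.
Let $\beta_k$ have three flats of length $(1-\eps_k)/3$, the middle one centered at
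$\frac12$, and be linear on the two gaps between them. Then $\mc F_k$ consists of
$3^k$ intervals of a common length $\ell_k\geq m3^{-k}$, and $\leb(Z)=m$. On each of
the two gaps between the children of $J\in\mc F_j$, the function $f$ is linear and
changes by $t\ell_j$.

(i) Let $k$ be the largest index with $\ell_k\geq r$. Then
$r>\ell_{k+1}>\frac123^{-k-1}$, so $k\geq\log_3\frac1r-2$. The gaps of generations
$j<k$ are separated from one another by members of $\mc F_k$. So a square of side $r$
meets the graph over at most one of them, and the number of squares needed is at least
$$
  \sum_{j<k}2\cdot3^j\,\frac{t\ell_j}r\geq\frac{2mtk}r\geq\frac{tk}r.
$$

(ii) Lemma~\ref{lem:bump}(iii) gives $\leb(\mc D(f))\leq1-m<\eps$. Since $f$ is linear
on each gap, it remains to consider a null set $A\subs Z$. If $U\supseteq A$ is open,
the maximal members of $\mc F$ contained in $U$ are disjoint and cover $A$. By
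Lemma~\ref{lem:bump}(i), $f(A)$ has outer measure at most $2t\leb(U)$, which can be
made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $C\subs[\frac14,\frac38]$ be a perfect set similar to a subset of $P$. Let all
$\beta_k$ be the profile that is symmetric about $\frac12$ and agrees on $[0,\frac12]$
with the distribution function of a nonatomic probability measure on $C$. Its flats
cover the complement of $C\cup(1-C)$. A point of $\mc D(f)$ is not in $Z$, so it
belongs to some $J\in\mc F$ and to no child of $J$. Hence it lies in the copy of
$C\cup(1-C)$ in $J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasisymmetric images of arbitrary graphs}\label{sec:all}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section $n\geq1$, $\Omega\subs\Rset^n$ is a convex set with nonempty
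interior, and $f:\Omega\to\Rset$ is continuous.

\begin{thm}\label{thm:min}
If $\varphi$ is a quasisymmetric embedding of $\gr$ into a metric space, then
$\adim\varphi(\gr)\geq\adim\gr$.
\end{thm}

In the terminology of~\cite{MT}, every such graph is minimal for conformal Assouad
dimension. We deduce this from a quantitative statement that also applies at the
critical exponent.

\begin{defn}
A metric space $Y$ satisfies condition $\mathsf S_p$ with constant $A$ if for every
finite set $F\subs Y$ with at least two points
$$
  \sum_{y\in F}\dist(y,F\setminus\{y\})^p\leq A(\diam F)^p.
$$
\end{defn}

\begin{lem}\label{lem:S}
$\Rset^n$ satisfies $\mathsf S_n$. Every metric space $Y$ with $\adim Y<p$ satisfies
$\mathsf S_p$.
\end{lem}
\begin{proof}
Write $\delta_y=\dist(y,F\setminus\{y\})$ and $\Delta=\diam F$. In $\Rset^n$ the balls
$B(y,\delta_y/2)$ have disjoint interiors and lie in a ball of radius $3\Delta/2$,
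so $A=3^n$ works. If $\adim Y<s<p$, the points with
$2^{-k-1}\Delta<\delta_y\leq2^{-k}\Delta$ are $2^{-k-1}\Delta$-separated, so there are
at most $C2^{ks}$ of them. Hence
$\sum\delta_y^p\leq C\Delta^p\sum_{k\geq0}2^{-k(p-s)}$.
\end{proof}

\begin{thm}\label{thm:cover}
Let $p\geq n$. Suppose that $\varphi:\gr\to Y$ is an $\eta$-quasisymmetric embedding
and that $Y$ satisfies $\mathsf S_p$ with constant $A$. There is $C=C(n,p,A,\eta)$
such that
$$
  N(\gr;R,r)\leq\Bigl(\frac Rr\Bigr)^p\exp\Bigl(C\sqrt{\log\frac Rr}\Bigr)
  \quad\text{whenever $R\geq2r>0$}.
$$
\end{thm}

In the proof we equip $\Rset^{n+1}$ with the maximum norm $\norm\cdot$. This changes
$\eta$ in a way that depends only on $n$. We split the graph into vertical columns.
Short columns are few because $\gr$ is a graph. Tall columns are controlled by the
next lemma, a discrete form of the length--area argument that is used to show that
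products with an interval are minimal~\cite{Tys,BT}.

\begin{lem}\label{lem:tall}
Assume the hypotheses of Theorem~\ref{thm:cover}. Let $L\geq2$ be an integer and
$Q\subs\Rset^{n+1}$ a cube of side $L\rho$. Divide the base of $Q$ into $L^n$ cubes
$P\subs\Rset^n$ of side $\rho$. The number of those $P$ for which
\begin{equation}\label{eq:tall}
  \gr\cap Q\cap(P\times\Rset)\neq\emptyset\quad\text{and}\quad
  \osc(f,P\cap\Omega)>2L\rho
\end{equation}
is at most $C_1L^{p-1}$, where $C_1=2^nA\bigl(2\eta(1)\eta(2)\bigr)^p$.
\end{lem}
\begin{proof}
Suppose that $m\geq1$ cubes satisfy~\eqref{eq:tall}. Sorting them by the parities of
their coordinates, we find a family $\mc P$ of at least $2^{-n}m$ of them with mutual
distances at least $\rho$.

For $P\in\mc P$ choose $w_{P,0}\in\gr\cap Q$ over $P$ and let $z$ be its last
coordinate. The set $f(P\cap\Omega)$ is an interval of length greater than $2L\rho$
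that contains $z$, so it contains $z+L\rho$ or $z-L\rho$. Hence there are points
$w_{P,1},\dots,w_{P,L}\in\gr$ over $P$ whose last coordinates are $z\pm i\rho$, with
the same sign for all $i$. Thus $\norm{w_{P,i}-w_{P,j}}=\abs{i-j}\rho$.

Let $W=\{w_{P,i}:P\in\mc P,\ 0\leq i\leq L\}$, $F=\varphi(W)$ and $\Delta=\diam F$.
Let $\delta_{P,i}$ be the distance from $\varphi(w_{P,i})$ to the rest of $F$. Since
$W$ is $\rho$-separated, $w_{P,i+1}$ is a nearest neighbor of $w_{P,i}$ in $W$. Therefore
$$
  d\bigl(\varphi(w_{P,i}),\varphi(w_{P,i+1})\bigr)\leq\eta(1)\,\delta_{P,i}.
$$
Every $w\in W$ satisfies $\norm{w-w_{P,0}}\leq2L\rho=2\norm{w_{P,L}-w_{P,0}}$.
Consequently, for each $P\in\mc P$,
$$
  \Delta\leq2\eta(2)\,d\bigl(\varphi(w_{P,0}),\varphi(w_{P,L})\bigr)
  \leq2\eta(1)\eta(2)\sum_{i<L}\delta_{P,i}.
$$
Raise this to the power $p$, use H\"older's inequality and sum over $P$. By
$\mathsf S_p$,
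$$
  2^{-n}m\Delta^p\leq\bigl(2\eta(1)\eta(2)\bigr)^pL^{p-1}\sum_{P,i}\delta_{P,i}^p
  \leq\bigl(2\eta(1)\eta(2)\bigr)^pL^{p-1}A\Delta^p.
$$
As $\Delta>0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Increasing $C_1$ if necessary, assume $C_1\geq2$. Fix a cube $S$ of side $R$ and an
integer $L\geq2$. Divide $S$ into cubes of side $L^{-j}R$ and let $N_j$ be the number
of those that meet $\gr$.

To estimate $N_{j+1}$, put $\rho=L^{-j-1}R$ and consider the $L^{n(j+1)}$ cubes $P$ of
side $\rho$ in the base of $S$. If $\osc(f,P\cap\Omega)\leq2L\rho$, then at most
$2L+1\leq3L$ cubes over $P$ are counted in $N_{j+1}$. Any other cube counted in
$N_{j+1}$ lies in one of the $N_j$ cubes $Q$ of the preceding generation, over a base
$P$ satisfying~\eqref{eq:tall}. Each pair $Q,P$ accounts for at most $L$ cubes. By
Lemma~\ref{lem:tall},
$$
  N_{j+1}\leq3L\cdot L^{n(j+1)}+C_1L^pN_j.
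$$
Put $v_j=L^{-pj}N_j$. Since $p\geq n$, we get $v_{j+1}\leq3L+C_1v_j$, and so
$v_{j+1}+3L\leq C_1(v_j+3L)$. As $v_0\leq1$, it follows that
\begin{equation}\label{eq:Nj}
  N_j\leq4L\,C_1^j\,L^{pj}.
\end{equation}

The constant $C_1$ does not depend on $L$, so we may optimize. Let $T=R/r\geq2$,
$j=\lceil\sqrt{\log T}\rceil$ and $L=\lceil T^{1/j}\rceil$. Then $L\geq2$,
$L^{-j}R\leq r$ and $L\leq2T^{1/j}\leq2e^{\sqrt{\log T}}$. By~\eqref{eq:Nj},
$\gr\cap S$ is covered by at most
$$
  8e^{\sqrt{\log T}}(2^pC_1)^j\,T^p\leq T^p\exp\bigl(C\sqrt{\log T}\bigr)
$$
cubes of side $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $Y=\varphi(\gr)$ and suppose $\adim Y<p$. The space $Y$ contains a homeomorphic
copy of $[0,1]^n$. Since Hausdorff dimension dominates topological dimension,
$p>\hdim Y\geq n$. Lemma~\ref{lem:S} and Theorem~\ref{thm:cover} now give
$\adim\gr\leq p$.
\end{proof}

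Theorem~\ref{thm:cover} with $Y=\Rset^n$ and $p=n$ gives the following.

\begin{coro}\label{cor:qp}
If $\gr$ embeds quasisymmetrically into $\Rset^n$, in particular if $\gr$ is a
quasiplane, then there is $C$ such that
$$
  N(\gr;R,r)\leq(R/r)^n\exp\bigl(C\sqrt{\log(R/r)}\bigr)\quad\text{for $R\geq2r>0$}.
$$
Hence $\hdim\gr=\pdim\gr=\adim\gr=n$.
\end{coro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A quasiplane graph of non-\si finite measure}\label{sec:qp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $n=1$, Section~\ref{sec:one} does better than Corollary~\ref{cor:qp}. We now show
that this happens in no other dimension. For $b>0$ consider the gauge
$$
  h_b(r)=r^n\exp\bigl(-b\sqrt{\log(1/r)}\bigr),\qquad0<r<1.
$$

\begin{thm}\label{thm:qp}
Let $n\geq2$ and $b>0$. There are a continuous function $f:\Rset^n\to\Rset$ whose
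graph is a quasiplane, a probability measure $\mu$ on a compact subset of $\gr$, and
a constant $C$ such that
$$
  \mu(B(w,r))\leq C\,h_b(r)\quad\text{for all $w\in\Rset^{n+1}$ and $0<r<1$}.
$$
In particular, $\HH^{h_b}(\gr)>0$ and $\HH^n$ is not \si finite on $\gr$.
\end{thm}

We start from a hyperplane of slope $M$ and fold its level sets on the horizontal
scale $1/M$. This is where $n\geq2$ is used. The surface remains a graph, and it now
contains flat pieces of slope $\lambda M$ whose total area exceeds that of the
original piece by a fixed factor. We then repeat the operation on these pieces.
After $k$ steps the area has grown exponentially in $k$, while the scale has decreased
exponentially in $k^2$. To keep the dilatation bounded, we make each straightening
map a similarity wherever further changes will take place. This last device goes back
to the Cantor set constructions of Gehring and V\"ais\"al\"a~\cite{GV}.

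Fix an integer $\lambda$ so large that
\begin{equation}\label{eq:lambda}
  \sqrt\lambda\geq\tfrac52(32n)^n\quad\text{and}\quad\log\lambda\geq8b^2.
\end{equation}
Points of $\Rset^{n+1}$ are written as $(x,z)$ with $x\in\Rset^n$. Let
$H_M=\{(x,z):z=Mx_1\}$ and let $B_0$ be the unit ball of $\Rset^{n+1}$. Put
$$
  A=\diag(\lambda,\lambda^{-n},\dots,\lambda^{-n}),\qquad T(x,z)=(Ax,z).
$$
Note that $T(H_{\lambda M})=H_M$.

\subsection*{The folding step}
Divide the unit cube of $\Rset^n$ into $\lambda^n$ cubes of side $1/\lambda$. Let $p_i$
be their centers and $D_i=B(p_i,\frac1{4\lambda})$.

\begin{lem}\label{lem:fold}
There is a smooth family $g_\tau$, $0\leq\tau\leq1$, of diffeomorphisms of $\Rset^n$,
all equal to the identity outside one compact subset of $(0,1)^n$, such that $g_0$ is
the identity and
$$
  g_1(x)=q_i+A(x-p_i)\quad\text{for $x\in D_i$},
$$
where $q_i$ are points with first coordinate $\frac12$.
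\end{lem}
\begin{proof}
For $i=1,\dots,\lambda^n$ let $q_i$ have second coordinate $(i-\frac12)\lambda^{-n}$
and all other coordinates $\frac12$. The ellipsoids $q_i+A(D_i-p_i)$ are disjoint and
lie in $(0,1)^n$. Since $n\geq2$, the tuple $(p_i)$ can be moved to $(q_i)$ along a
smooth path of tuples of distinct points of $(0,1)^n$.

Shrink each $D_i$ about its center by a small factor $\sigma\leq\lambda^{-n}$.
Translate the shrunken balls along this path; they stay disjoint and inside $(0,1)^n$
if $\sigma$ is small enough. Finally change the linear part from
$\sigma\,\mathrm{Id}$ to $A$ along a segment; during this stage the images stay inside
the final ellipsoids. We obtain a smooth isotopy of embeddings of $\bigcup D_i$ in
$(0,1)^n$. By the isotopy extension theorem~\cite[Chapter 8]{Hir}, it extends to an
ambient isotopy with compact support in $(0,1)^n$.
\end{proof}

The next lemma turns $T$ into a similarity near the origin without changing the image
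of a given hyperplane.

\begin{lem}\label{lem:sim}
There is $K_0=K_0(n,\lambda)$ with the following property. For every linear hyperplane
$H\subs\Rset^{n+1}$ there is a $K_0$-quasiconformal diffeomorphism $\widetilde T$ of
$\Rset^{n+1}$ such that $\widetilde T(v)=T(v)$ for $\abs v\geq1$, $\widetilde T$ is a
similarity on $B(0,\frac12)$, and $\widetilde T(H)=T(H)$.
\end{lem}
\begin{proof}
Take an orthonormal basis whose first $n$ vectors span $H$. The Gram--Schmidt process
gives $T=OU$, where $O$ is a rotation and $U$ is upper triangular in this basis with
positive diagonal. The maps $U_\tau=(1-\tau)\mathrm{Id}+\tau U$, $0\leq\tau\leq1$, are
also upper triangular, so they preserve $H$. Their norms are at most $\norm T$ and
their diagonal entries are at least $1/\norm{T^{-1}}$. Hence
$\norm{U_\tau},\norm{U_\tau^{-1}}\leq\Lambda$ for some $\Lambda\geq1$ that does not
depend on $H$.

Since $\int_0^1ds/s=\infty$, there are $\eps\in(0,1)$ and a smooth function
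$\tau:[0,\infty)\to[0,1]$, depending only on $\Lambda$, such that $\tau=0$ on
$[0,\eps]$, $\tau=1$ on $[1,\infty)$ and $\abs{s\tau'(s)}\leq1/(4\Lambda^2)$. Put
$V(v)=U_{\tau(\abs v)}v$. Then
$$
  \norm{DV(v)-U_{\tau(\abs v)}}\leq\abs v\,\abs{\tau'(\abs v)}\,\norm{U-\mathrm{Id}}
  \leq\frac1{2\Lambda}.
$$
So $DV$ has positive determinant and $\norm{DV},\norm{(DV)^{-1}}\leq2\Lambda$. Being
a proper local diffeomorphism of $\Rset^{n+1}$, the map $V$ is a diffeomorphism.
Moreover, $V(v)\in H$ if and only if $v\in H$.

Let $W$ be a radial diffeomorphism, depending only on $\eps$, with $W(v)=\eps v$ for
$\abs v\leq\frac12$ and $W(v)=v$ for $\abs v\geq1$. Then $\widetilde T=O\circ V\circ W$
equals $\eps O$ on $B(0,\frac12)$ and equals $T$ for $\abs v\geq1$. Finally,
$\widetilde T(H)=O(H)=T(H)$.
\end{proof}

\begin{lem}\label{lem:step}
There are $K$ and $C_2$, depending only on $n$ and $\lambda$, with the following
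property. Let $M$ be a positive integer and $\theta=1/(32n\lambda M)$. There are a
$K$-quasiconformal diffeomorphism $\Psi$ of $\Rset^{n+1}$ and a finite family $\mc C$
of disjoint balls of radius $\theta$ in $B_0$ such that
\begin{enum}
\item $\Psi$ is the identity outside a compact subset of the interior of $B_0$,
\item $\Psi^{-1}(H_M)$ is the graph $\mathfrak u$ of a smooth function
$u:\Rset^n\to\Rset$,
\item if $B=B(w,\theta)\in\mc C$, then $\Psi$ is a similarity on $B$ and
$\mathfrak u\cap B=(w+H_{\lambda M})\cap B$,
\item $\#\mc C\geq\sqrt\lambda\,\theta^{-n}$,
\item a ball of radius $r\geq\theta$ meets at most $C_2(r/\theta)^n$ members of $\mc C$.
\end{enum}
\end{lem}
\begin{proof}
Put $\kappa=1/(2n)$ and $s=\kappa/M=16\lambda\theta$. Tile the box
$\Pi=[0,s]\times[0,\kappa]^{n-1}$ by $M^{n-1}$ cubes of side $s$. Let $\gamma_\tau$ be
the diffeomorphism of $\Rset^n$ that acts in each tile as the rescaled copy of $g_\tau$
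and is the identity outside $\Pi$. Fix a smooth function $\chi:\Rset\to[0,1]$ that
equals $1$ on $[0,\kappa]$ and $0$ outside $[-\kappa,2\kappa]$. Define
$$
  \Theta(x,z)=\bigl(\gamma_{\chi(z)}(x),z\bigr),\qquad u(x)=M\,\gamma_1(x)_1,
$$
where the last subscript denotes the first coordinate.

The map $\Theta$ is a diffeomorphism. It is the identity outside
$\Pi\times[-\kappa,2\kappa]$, a set that lies in the interior of $B_0$ because
$(n+4)\kappa^2<1$. The quantities $D\gamma_\tau$, $(D\gamma_\tau)^{-1}$ and
$\partial_\tau\gamma_\tau$ are bounded independently of $M$. Since $D\Theta$ is block
triangular, so are $D\Theta$ and its inverse.

We claim that $\Theta^{-1}(H_M)=\mathfrak u$. The condition $\Theta(x,z)\in H_M$ reads
$z=M\gamma_{\chi(z)}(x)_1$. For $x\notin\Pi$ this says $z=Mx_1=u(x)$. For $x\in\Pi$ we
have $M\gamma_\tau(x)_1\in[0,\kappa]$ for all $\tau$. Hence both this condition and the
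condition $z=u(x)$ force $\chi(z)=1$, and so they are equivalent.

The tiles contain altogether $M^{n-1}\lambda^n$ disjoint copies $D$ of the balls $D_i$,
each of radius $s/(4\lambda)=4\theta$. If $D$ has center $p$, then
$u(x)=\frac\kappa2+\lambda M(x-p)_1$ on $D$, and $\Theta$ is affine with linear part $T$
on $D\times[0,\kappa]$. For each $D$ consider the points
$$
  w=\Bigl(p+\frac{5j\theta}{\lambda M}\,e_1,\ \frac\kappa2+5j\theta\Bigr)\in\mathfrak u,
  \qquad j\in\mathbb Z,\quad0\leq j\leq\tfrac25\lambda M.
$$
The balls $B(w,2\theta)$ are disjoint, since the heights of their centers differ by at
least $5\theta$. They lie in $D\times[0,\kappa]$, since
$5j\theta/(\lambda M)\leq2\theta$ and $5j\theta+2\theta\leq\kappa/4$. Let $\mc C$
consist of the balls $B(w,\theta)$, for all $D$ and $j$.

Take $\widetilde T$ from Lemma~\ref{lem:sim} for $H=H_{\lambda M}$. Define
$$
  \Psi(v)=\Theta(w)+2\theta\,\widetilde T\Bigl(\frac{v-w}{2\theta}\Bigr)
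  \quad\text{for $v\in B(w,2\theta)$},
$$
and $\Psi=\Theta$ outside these balls. Since $\widetilde T$ is a diffeomorphism that
agrees with $T$ outside the open unit ball, $\Psi$ is a diffeomorphism that maps each
$B(w,2\theta)$ onto the same set as $\Theta$ does. Its dilatation is bounded
independently of $M$. For $v\in B(w,2\theta)$, each of the conditions $\Psi(v)\in H_M$
and $\Theta(v)\in H_M$ is equivalent to $v-w\in H_{\lambda M}$. This proves (i)--(iii).

By~\eqref{eq:lambda},
$$
  \#\mc C\geq M^{n-1}\lambda^n\cdot\tfrac25\lambda M
  =\tfrac25\lambda(32n\theta)^{-n}\geq\sqrt\lambda\,\theta^{-n},
$$
which is (iv). Finally, all members of $\mc C$ lie in the slab
$0\leq x_1\leq16\lambda\theta$. Those that meet a given ball of radius $r\geq\theta$
therefore lie in a box of volume $16\lambda\theta(6r)^n$. Comparing volumes gives (v).
\end{proof}

\subsection*{Construction of the function}
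Put $\theta_k=1/(32n\lambda^{k+1})$, $r_0=1$ and $r_{k+1}=\theta_kr_k$. We define
recursively continuous functions $f_k:\Rset^n\to\Rset$, $K$-quasiconformal
diffeomorphisms $\Phi_k$ equal to the identity outside $B_0$, and finite families
$\mc B_k$ of disjoint balls of radius $r_k$ in $B_0$, so that
\begin{enumerate}[\rm(a)]
\item $\Phi_k(\gr_k)=H_1$,
\item if $B=B(w,r_k)\in\mc B_k$, then $\Phi_k$ is a similarity on $B$ and
$\gr_k\cap B=(w+H_{\lambda^k})\cap B$.
\end{enumerate}
To begin, let $f_0(x)=x_1$, $\Phi_0=\mathrm{Id}$ and $\mc B_0=\{B_0\}$.

Suppose stage $k$ is done. Take $\Psi$, $u$ and $\mc C$ from Lemma~\ref{lem:step} with
$M=\lambda^k$. For $B=B(w,r_k)\in\mc B_k$ let $\sigma_B(v)=w+r_kv$. Let $\Psi_k$ equal
$\sigma_B\circ\Psi\circ\sigma_B^{-1}$ on each $B\in\mc B_k$ and the identity elsewhere.
Put
$$
  \Phi_{k+1}=\Phi_k\circ\Psi_k,\qquad
  \mc B_{k+1}=\{\sigma_B(B'):B\in\mc B_k,\ B'\in\mc C\}.
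$$
On each $B\in\mc B_k$ the map $\Phi_{k+1}$ is a copy of $\Psi$ followed by a similarity,
and elsewhere it equals $\Phi_k$. So it is $K$-quasiconformal with the same $K$.

The set $\Psi_k^{-1}(\gr_k)$ is obtained from $\gr_k$ by replacing
$\sigma_B(H_M\cap B_0)$ with $\sigma_B(\mathfrak u\cap B_0)$ for each $B\in\mc B_k$. The
graphs $H_M$ and $\mathfrak u$ agree outside $B_0$, so their parts inside $B_0$ have the
same projection to $\Rset^n$. Hence $\Psi_k^{-1}(\gr_k)$ is the graph of a function
$f_{k+1}$, and $\abs{f_{k+1}-f_k}\leq2r_k$. This function is locally bounded and has a
closed graph, so it is continuous. Condition (a) for $k+1$ is clear, and (b) follows
from Lemma~\ref{lem:step}(iii).

Since $\sum r_k<\infty$, the functions $f_k$ converge uniformly to a continuous
function $f$.

\begin{lem}\label{lem:plane}
$\gr$ is a quasiplane.
\end{lem}
\begin{proof}
Along a subsequence, $\Phi_k$ converges uniformly to a quasiconformal homeomorphism
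$\Phi$. By (a), $\Phi(x,f(x))=\lim\Phi_k(x,f_k(x))\in H_1$ for all $x$. Conversely, let
$v\in H_1$. The points $\Phi_k^{-1}(v)=(x_k,f_k(x_k))$ form a bounded sequence. Along a
further subsequence they converge to a point $(x,f(x))$, and $\Phi(x,f(x))=v$. Thus
$\gr=\Phi^{-1}(H_1)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:qp}}
The compact set $Z=\bigcap_k\bigcup\mc B_k$ is contained in $\gr$, because the centers
of the balls of $\mc B_k$ lie on $\gr_k$ and $r_k\to0$. All balls of $\mc B_k$ contain
the same number of balls of $\mc B_{k+1}$. So there is a probability measure $\mu$ on
$Z$ that gives equal mass to the members of each $\mc B_k$. By
Lemma~\ref{lem:step}(iv),
$$
  \mu(B)\leq\lambda^{-k/2}r_k^n\quad\text{for $B\in\mc B_k$}.
$$

Let $r_{k+1}\leq r<r_k$. A ball of radius $r$ meets at most $3^{n+1}$ members of
$\mc B_k$. By Lemma~\ref{lem:step}(v), it meets at most $C_2(r/r_{k+1})^n$ members of
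$\mc B_{k+1}$ in each of them. Therefore
\begin{equation}\label{eq:mass}
  \mu(B(w,r))\leq3^{n+1}C_2\,r^n\lambda^{-(k+1)/2}.
\end{equation}
Since $\lambda\geq32n$, we have $\theta_j\geq\lambda^{-j-2}$, and so
$r\geq r_{k+1}\geq\lambda^{-2(k+1)^2}$. With~\eqref{eq:lambda} this gives
$$
  \frac{k+1}2\log\lambda\geq\sqrt{\frac{\log\lambda}8}\,\sqrt{\log\frac1r}
  \geq b\sqrt{\log\frac1r}.
$$
Hence~\eqref{eq:mass} yields $\mu(B(w,r))\leq Ch_b(r)$.

The mass distribution principle gives $\HH^{h_b}(Z)>0$. Since $h_b(r)=o(r^n)$, the
measure $\mu$ vanishes on every set of finite $\HH^n$-measure. So $\HH^n$ is not
\si finite on $Z$. \qed

\medskip
The upper and lower bounds fit together exactly.

\begin{coro}\label{cor:gauge}
Let $n\geq2$ and let $h$ be a gauge. The following are equivalent.
\begin{enum}
\item $\HH^h(\gr)=0$ for every continuous $f:\Rset^n\to\Rset$ whose graph is a quasiplane,
\item $\HH^h$ is \si finite on every such graph,
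\item $\liminf_{r\to0}h(r)/h_b(r)=0$ for every $b>0$.
\end{enum}
\end{coro}
\begin{proof}
Clearly (i) implies (ii). If (iii) fails for some $b$, then $h_{b+1}(r)=o(h(r))$. The
measure $\mu$ given by Theorem~\ref{thm:qp} for $b+1$ then vanishes on sets of finite
$\HH^h$-measure, so (ii) fails.

Assume (iii). By Corollary~\ref{cor:qp} there are $b$ and $C$ such that, for all small
$r$, the part of $\gr$ in a unit cube is covered by $C/h_b(r)$ sets of diameter at most
$r$. Its $\HH^h$-measure is thus at most $C\liminf_{r\to0}h(r)/h_b(r)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks and questions}\label{sec:Q}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Bounded turning in two variables}
A set is of \emph{bounded turning} if any two of its points are joined within the set
by an arc whose diameter is at most a fixed multiple of their distance. For graphs over
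an interval this is the same as monotonicity, so it offers another way to extend that
notion to several variables. It is too weak to control the dimension.

\begin{prop}
For every $\alpha<2$ there is a continuous $f:\Rset^2\to\Rset$ whose graph is of
bounded turning and satisfies $\hdim\gr\geq1+\alpha$.
\end{prop}
\begin{proof}
By~\cite{BHW}, see also~\cite{BTW}, there are a quasiconformal homeomorphism $F$ of
$\Rset^2$ and a Cantor set $C\subs\Rset$ such that
$\hdim F(\Rset\times\{t\})\geq\alpha$ for all $t\in C$. Let $\phi:\Rset\to[0,1]$ be
continuous and nondecreasing with $\phi(C)=[0,1]$, and define $f(F(s,t))=\phi(t)$.

Since $F$ is quasisymmetric, the image of a segment $[p,q]$ has diameter at most
$2\eta(1)\abs{F(p)-F(q)}$, and $f$ is monotone along this image. So $\gr$ is of bounded
turning. Each horizontal slice of $\gr$ at a height in $[0,1]$ has dimension at least
$\alpha$. Eilenberg's inequality~\cite[Theorem 7.7]{Mat} gives $\hdim\gr\geq1+\alpha$.
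\end{proof}

\subsection*{Other dimensions and codimensions}
By Romney's example~\cite{Rom}, Theorem~\ref{thm:min} fails for Hausdorff dimension. It
also fails for vector-valued functions. The standard parametrization
$\gamma:[0,1]\to\Rset^2$ of the von Koch curve has $\abs{\gamma(s)-\gamma(t)}$
comparable to $\abs{s-t}^{\log3/\log4}$. Its graph in $\Rset^3$ is therefore a
quasisymmetric image of $[0,1]$ of dimension $\log4/\log3$.

\subsection*{Small dilatation}
In one variable the extremal behavior occurs for every monotonicity constant $c>1$. In
contrast, the construction of Section~\ref{sec:qp} needs a large $\lambda$ and hence a
large dilatation. We have not determined how the best constant $C$ in
Corollary~\ref{cor:qp} depends on the dilatation, and we do not know the answer to the
following.

\begin{question}
Let $n\geq2$. Is there $K>1$ such that $\HH^n$ is \si finite on every graph that is the
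image of a hyperplane under a $K$-quasiconformal homeomorphism of $\Rset^{n+1}$?
\end{question}

\end{document}
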